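\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bbm,enumerate}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}
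\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\rY}{\mathrm{Y}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\ti}{\mathtt{i}}
\newcommand{\tj}{\mathtt{j}}
\newcommand{\tx}{\mathtt{x}}
\newcommand{\ty}{\mathtt{y}}
\newcommand{\tY}{\mathtt{Y}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\saf}{\text{-}\mathrm{safmod}}
\newcommand{\bd}{\mathrm{b}}
\newcommand{\vpar}{\mathsf{v}}

\title[A short proof of the reduction theorem for Soergel bimodules]{A short proof of the reduction theorem for simple birepresentations of Soergel bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

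\begin{document}

\begin{abstract}
In this article, we give a short proof of the theorem of Mackaay, Miemietz and Vaz which reduces the classification of simple almost finitary birepresentations of Soergel bimodules to Lusztig's asymptotic categories. The original statement needs a correction: the birepresentations coming from the asymptotic category are exactly those satisfying a boundedness condition. Our proof rests on adjunctions and degree arguments. For Soergel's realization, it applies to every two-sided cell.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

One of the principal results of finitary birepresentation theory, a subject initiated in \cite{MM}, reduces the classification of the simple birepresentations of Soergel bimodules for a finite Coxeter group to the same problem for Lusztig's asymptotic categories \cite{MMMTZ2}; see \cite{Mi} for a survey. The case of infinite Coxeter groups was recently taken up by Mackaay, Miemietz and Vaz \cite{MMV}.

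Let $\cS$ be the category of Soergel bimodules for a Coxeter system of finite rank. Let $\cJ$ be a two-sided cell and $\cH\subseteq\cJ$ a diagonal $H$-cell whose Duflo involution $d$ is the longest element $w_I$ of a finite parabolic subgroup. The main theorem of \cite{MMV}, Theorem 8.20, asserts that there are biequivalences
\begin{equation}\label{eq:MMV}
\cS\saf_\cJ\simeq\cS_\cH\saf_\cH\simeq\cB_\cH\saf\simeq\cA_\cH\saf^\bbZ
\end{equation}
between $2$-categories of simple almost finitary birepresentations. Here $\cS_\cH$ is the subquotient of $\cS$ attached to $\cH$, $\cB_\cH$ is the category of bimodules over the Duflo involution in $\cS_\cH$, and $\cA_\cH$ is the asymptotic category. The proof in \cite{MMV} represents birepresentations by algebras in a completed bicategory, controls these algebras by several finiteness conditions, establishes a double centraliser theorem, and verifies the finiteness conditions using singular Soergel bimodules. The proof given here needs none of these tools.

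We first have to point out that \eqref{eq:MMV} is not correct as written, so that we cannot prove it literally. The middle biequivalence holds, and so does the first one if $\cS$ is replaced by its $\cJ$-simple quotient. However, a simple birepresentation of $\cS$ with apex $\cJ$ need not factor through that quotient, and a simple birepresentation of $\cB_\cH$ need not come from $\cA_\cH$. Both failures occur for the infinite dihedral group, even when the grading shift acts freely (Example~\ref{ex:dihedral}). Call a birepresentation \emph{bounded} if, for indecomposable objects $X$ and $Y$, only finitely many shifts of $Y$ occur as summands of the objects $\rB_wX$, where $w$ runs through the Coxeter group. Theorem~\ref{thm:main} shows that all of \eqref{eq:MMV} holds for bounded birepresentations, with the right-hand side unchanged. This is the best possible correction, since every birepresentation coming from $\cA_\cH$ is bounded.

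Our proof has two independent parts. The first is a categorical version of the fact that the simple modules over an algebra $\Lambda$ which are not killed by an idempotent $e$ correspond to the simple $e\Lambda e$-modules \cite[\S6.2]{Gr}. In a bicategory with adjoints, a simple birepresentation can be recovered from its restriction to any set of objects on which it is non-zero (Theorem~\ref{thm:res}). This follows from the Yoneda lemma and the adjunction isomorphism. It yields the two abstract reduction theorems for simple almost finitary birepresentations, \cite[Theorems 6.17 and 7.12]{MMV}, without their finiteness hypotheses.

The second part computes the bimodules over the Duflo involution, using that there are no morphisms of negative degree between the $\rB_w$. Its inputs are Soergel's hom-formula and Lusztig's properties P1--P15, both of which are also used in \cite{MMV}. The assumption $d=w_I$ enters only in Lemma~\ref{lem:lef}, where the relative hard Lefschetz theorem can take its place. For Soergel's realization we thus obtain the corrected theorem for all cells, an extension proposed in \cite[Remark 8.21]{MMV}.

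Several ideas below are taken from earlier work. Reduction to an $H$-cell goes back to \cite{MMMZ,MMMTZ1}, and a two-object Morita context was used for the present problem in \cite[Proposition 7.8]{MMMTZ2} and \cite{MMV}. In those papers the Morita context is analysed by means of $H$-cell reduction, whereas we treat it directly. Our use of categories of module functors is modelled on the Morita theory of tensor categories \cite[\S7.12]{EGNO}; see also \cite{St} for related results on semigroup categories. Adjoining a separable algebra as a new object is the construction of \cite{CR} and \cite[\S1.3]{DR}. The degree arguments develop those of \cite[\S18.15]{Lu}, \cite{EW2} and \cite{MMMTZ2}. Splitting the multiplication by a power of a dominant regular element was suggested in \cite[\S8.4]{MMV}, following \cite{ERT}.

{\bf Outline of the article.} Section~\ref{sec:bg} fixes terminology. In Section~\ref{sec:res}, we prove the restriction theorem and deduce the abstract reduction theorems. In Section~\ref{sec:soergel}, we turn to Soergel bimodules and prove the main theorem. Section~\ref{sec:ex} contains the counterexamples to \eqref{eq:MMV}.

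\section{Almost finitary bicategories and birepresentations}\label{sec:bg}

Let $\Bbbk$ be an algebraically closed field. Categories are essentially small, $\Bbbk$-linear, additive and idempotent complete, and functors are $\Bbbk$-linear. We write $X\mid Y$ if $X$ is isomorphic to a direct summand of $Y$, and $(-)^\oplus$ for closure under finite direct sums and summands. Horizontal composition is written as juxtaposition, and coherers are suppressed.

\subsection{Birepresentations}

A category is \emph{almost finitary} if it has finite dimensional morphism spaces and countably many indecomposable objects up to isomorphism. It is then Krull--Schmidt. A bicategory is \emph{almost finitary} if it has countably many objects, almost finitary morphism categories and bilinear composition; we allow decomposable identities. It \emph{has adjoints} if every $1$-morphism $\rF$ has a right adjoint $\rF^*$, with unit $\eta_\rF\colon\one\to\rF^*\rF$. It is \emph{almost fiab} if, in addition, $(-)^*$ is a weak involution. Monoidal categories are regarded as bicategories with one object.

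A \emph{birepresentation} $\bfM$ is a linear pseudofunctor with values in categories. It is \emph{almost finitary} if every $\bfM(\ti)$ is. \emph{Morphisms} of birepresentations are strong transformations. Every functor $\Phi$ extends to a cocontinuous functor $\Phi^\circ$ between the categories of presheaves of vector spaces, and a morphism $\Phi$ is \emph{exact} if all $\Phi_\ti^\circ$ are exact. An \emph{ideal} of $\bfM$ is a family of ideals in the categories $\bfM(\ti)$ which is stable under the action. We call $\bfM$ \emph{simple} if it is non-zero and its only ideals are $0$ and $\bfM$. As in \cite{MMV}, $\cC\saf$ is the $2$-category of simple almost finitary birepresentations of $\cC$, exact morphisms and modifications.

A simple birepresentation is \emph{transitive}: if $X\neq0$, then every object $Y$ satisfies $Y\mid\rF X$ for some $\rF$. Indeed, the morphisms factoring through objects $\rF X$ form a non-zero ideal.

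\subsection{Cells and apex}

For indecomposable $1$-morphisms, write $\rF\leq_L\rG$ if $\rG\mid\rK\rF$ for some $\rK$, and define $\leq_R$ and $\leq_J$ by composing on the right and on both sides. The equivalence classes are the left, right and two-sided \emph{cells}. A two-sided cell is \emph{regular} if its left cells are pairwise incomparable, and likewise its right cells.

A simple birepresentation has \emph{apex} $\cJ$ if $\cJ$ is the unique maximal two-sided cell which it does not annihilate. Such birepresentations form $\cC\saf_\cJ$. If $\rF$ and $\rG$ act non-trivially, then so does some $\rF\rK\rG$, by transitivity. Hence the apex is $\cJ$ if and only if $\cJ$ is not annihilated and all $\rG\not\leq_J\cJ$ are annihilated.

The \emph{$\cJ$-simple quotient} $\cC_{\leq\cJ}$ is formed in two steps. We first factor out the biideal generated by the $\id_\rG$ with $\rG\not\leq_J\cJ$, and then the largest biideal which contains the identity of no non-zero $1$-morphism. Thus every non-zero biideal of $\cC_{\leq\cJ}$ contains $\id_\rF$ for all $\rF\in\cJ$. We say that $\cC$ is \emph{$\cJ$-simple} if $\cC=\cC_{\leq\cJ}$.

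If $\cC$ is almost fiab and $\cL\subseteq\cJ$ is a left cell with source $\ti$, then $\cH=\cL\cap\cL^*$ is a \emph{diagonal $H$-cell}. We write $\cC_\cH$ for the $2$-full subbicategory of $\cC_{\leq\cJ}$ with object $\ti$ and $1$-morphisms $(\{\one_\ti\}\cup\cH)^\oplus$. The objects of $\cC_\cH\saf_\cH$ are those which do not annihilate $\cH$.

\subsection{Separable algebras}\label{sec:sep}

An algebra $(\rA,m,u)$ in a monoidal category $\cC$ is \emph{separable} if $m$ has a section $\sigma\colon\rA\to\rA\rA$ of bimodules. We use the following standard consequences. Every module or bimodule is a summand of a free one. A morphism of bimodules which is a split monomorphism in $\cC$ is a split monomorphism of bimodules, by Maschke's averaging argument. Finally, for a right module $(\rX,\rho_\rX)$ and a left module $(\rY,\lambda_\rY)$, the relative product $\rX\circ_\rA\rY$ exists and is the image of the idempotent
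\begin{equation}\label{eq:idem}
\rX\rY\xrightarrow{\ \rX(\sigma\circ u)\rY\ }\rX\rA\rA\rY\xrightarrow{\ \rho_\rX\lambda_\rY\ }\rX\rY.
\end{equation}

\section{Restriction of birepresentations and its applications}\label{sec:res}

\subsection{The restriction theorem}

Let $\cD$ be an almost finitary bicategory with adjoints and $\tY$ a non-empty set of objects. Write $\cD_\tY$ for the full subbicategory on $\tY$, and $\bfM_\tY$ for the restriction of a birepresentation $\bfM$ to $\cD_\tY$. We say that $\bfM$ is \emph{generated by $\tY$} if each $\bfM(\ti)$ is the additive closure of the objects $\rF Z$ with $\ty\in\tY$, $Z\in\bfM(\ty)$ and $\rF\in\cD(\ty,\ti)$.

\begin{lemma}\label{lem:gen}
Let $\Phi\colon\bfM\to\bfM'$ be a morphism of birepresentations generated by $\tY$.
\begin{enumerate}[(a)]
\item $\bfM$ is almost finitary if and only if $\bfM_\tY$ is.
\item $\bfM$ is simple if and only if $\bfM_\tY$ is.
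\item $\Phi$ is an equivalence if and only if $\Phi_\tY$ is.
\item $\Phi$ is exact if and only if $\Phi_\tY$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\rF$ and $Z$ as above and $X\in\bfM(\ti)$, adjunction gives
\begin{equation}\label{eq:adj}
\Hom_{\bfM(\ti)}(\rF Z,X)\cong\Hom_{\bfM(\ty)}(Z,\rF^*X),\qquad f\mapsto\rF^*(f)\circ(\eta_\rF)_Z.
\end{equation}
In (a), (c) and (d), only the ``if'' direction needs proof.

(a) Morphism spaces are finite dimensional by \eqref{eq:adj}, and there are only countably many objects $\rF Z$ up to isomorphism.

(b) Let $\bfM_\tY$ be simple. A non-zero ideal of $\bfM$ contains a non-zero morphism with source of the form $\rF Z$, and hence its image under \eqref{eq:adj}. It therefore contains $\bfM_\tY$, and so all of $\bfM$. Conversely, let $\mathbf{I}$ be an ideal of $\bfM_\tY$. The morphisms $f$ such that $\rG f\in\mathbf{I}$ for all $\rG$ with target in $\tY$ form an ideal of $\bfM$ which restricts to $\mathbf{I}$. So $\bfM_\tY$ is simple if $\bfM$ is.

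(c) The isomorphism \eqref{eq:adj} commutes with $\Phi$, so $\Phi$ is fully faithful. Its essential image is then closed under sums and summands, and contains the generating objects $\rF\Phi(Z)\cong\Phi(\rF Z)$.

(d) The functor $(\rF^*)^\circ$ is precomposition with $\rF$: both are cocontinuous, and they agree on representables by \eqref{eq:adj}. In particular, it is exact. For a presheaf $T$ on $\bfM(\ti)$ and $Z'\in\bfM'(\ty)$, we obtain
\[
(\Phi_\ti^\circ T)(\rF Z')\cong\big((\rF^*)^\circ\Phi_\ti^\circ T\big)(Z')\cong\big(\Phi_\ty^\circ(\rF^*)^\circ T\big)(Z'),
\]
which is exact in $T$. Since the objects $\rF Z'$ generate $\bfM'(\ti)$ additively, $\Phi_\ti^\circ$ is exact.
\end{proof}

\begin{theorem}\label{thm:res}
Restriction is a biequivalence from the full sub-$2$-category of $\cD\saf$ on the objects $\bfM$ with $\bfM_\tY\neq0$ to $\cD_\tY\saf$.
\end{theorem}

\begin{proof}
We first consider all birepresentations and all morphisms. For a birepresentation $\bfN$ of $\cD_\tY$, let $\widehat\bfN(\ti)$ be the category of morphisms $\Psi\colon\cD(\ti,-)_\tY\to\bfN$. The rule $(\rF\Psi)(\rG)=\Psi(\rG\rF)$ makes $\widehat\bfN$ a birepresentation of $\cD$, and this action commutes with composition with morphisms $\bfN\to\bfN'$. By the bicategorical Yoneda lemma, evaluation at the identity $1$-morphisms is an equivalence $\mathrm{ev}\colon\widehat\bfN_\tY\to\bfN$, natural in $\bfN$. Let $\Ind(\bfN)$ be the sub-birepresentation of $\widehat\bfN$ generated by $\widehat\bfN_\tY$. Then $\Ind$ is a $2$-functor, and $\Ind(\bfN)_\tY\simeq\bfN$ naturally in $\bfN$.

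For a birepresentation $\bfM$ of $\cD$, the rule $X\mapsto(\rG\mapsto\rG X)$ is a morphism $\bfM\to\widehat{\bfM_\tY}$, natural in $\bfM$, whose restriction to $\tY$ is quasi-inverse to $\mathrm{ev}$. If $\bfM$ is generated by $\tY$, it takes values in $\Ind(\bfM_\tY)$, and Lemma~\ref{lem:gen}(c) shows that $\bfM\to\Ind(\bfM_\tY)$ is an equivalence.

Thus restriction is a biequivalence from birepresentations generated by $\tY$ to birepresentations of $\cD_\tY$. By transitivity, a simple $\bfM$ is generated by $\tY$ if and only if $\bfM_\tY\neq0$. The theorem now follows from Lemma~\ref{lem:gen}(a), (b) and (d).
\end{proof}

Suppose now that the complement $\tY'$ of $\tY$ is also non-empty. We say that a birepresentation of $\cD_\tY$ \emph{sees $\tY'$} if some composite $\rF\rG$ in $\cD_\tY$, with intermediate object in $\tY'$, acts non-trivially on it. We use the same term with $\tY$ and $\tY'$ interchanged.

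\begin{corollary}\label{cor:morita}
The objects of $\cD_\tY\saf$ which see $\tY'$ and the objects of $\cD_{\tY'}\saf$ which see $\tY$ span biequivalent $2$-categories. Both are identified, by restriction, with the $2$-category of those $\bfM\in\cD\saf$ which are non-zero on $\tY$ and on $\tY'$.
\end{corollary}

\begin{proof}
Let $\bfM$ be simple, and let $Z$ be a non-zero object of $\bfM_\tY$. If $\bfM_\tY$ sees $\tY'$, then $\bfM_{\tY'}\neq0$. Conversely, if $Z'$ is a non-zero object of $\bfM_{\tY'}$, transitivity gives $Z'\mid\rG Z$ and $Z\mid\rF Z'$, so $\rF\rG Z\neq0$. Now apply Theorem~\ref{thm:res} to $\tY$ and to $\tY'$.
\end{proof}

\subsection{Bimodules over a separable algebra}

The next result contains \cite[Theorem 7.12]{MMV}.

\begin{theorem}\label{thm:sep}
Let $\cC$ be an almost finitary monoidal category with adjoints, $\rA\neq0$ a separable algebra in $\cC$, and $\cB$ the monoidal category of $\rA$-bimodules in $\cC$. Then $\cB\saf$ is biequivalent to the full sub-$2$-category of $\cC\saf$ on the objects on which $\rA$ acts non-trivially.
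\end{theorem}

\begin{proof}
Let $\cD$ have two objects $\tx$ and $\ty$, with $\cD(\tx,\tx)=\cC$ and $\cD(\ty,\ty)=\cB$. Let $\cD(\ty,\tx)$ and $\cD(\tx,\ty)$ be the categories of right and of left $\rA$-modules, and let composition at $\ty$ be $\circ_\rA$. Write $\mathrm{U}\in\cD(\ty,\tx)$ and $\mathrm{V}\in\cD(\tx,\ty)$ for the regular modules. By Section~\ref{sec:sep}, every $1$-morphism is a summand of a composite of $\mathrm{U}$, $\mathrm{V}$ and objects of $\cC$. In particular, $\cD$ is almost finitary.

The free--forgetful adjunction makes $\mathrm{U}$ right adjoint to $\mathrm{V}$. The right adjoint of $\mathrm{U}$ is $\rA^*$ with the left action dual to the right regular action; the counit is induced by $\rA\rA^*\to\one$, and the unit $\rA\to\rA^*\rA$ is the mate of $m$. Adjoints pass to composites and summands, so $\cD$ has adjoints.

A composite $\tx\to\ty\to\tx$ is a summand of some $\rF\rA\rG$, and $\mathrm{UV}=\rA$. So a birepresentation of $\cC$ sees $\ty$ if and only if $\rA$ acts non-trivially. Since $\one_\ty\mid\mathrm{VU}$ by separability, every non-zero birepresentation of $\cB$ sees $\tx$. Corollary~\ref{cor:morita} completes the proof.
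\end{proof}

\subsection{$H$-cell reduction}

We do not need the following theorem for Soergel bimodules. We include it because it gives the almost finitary part of \cite[Theorem 6.17]{MMV} by the same argument.

\begin{theorem}\label{thm:H}
Let $\cC$ be a $\cJ$-simple almost fiab bicategory with $\cJ$ regular, and let $\cH=\cL\cap\cL^*$ be a diagonal $H$-cell in $\cJ$. Then $\cC\saf_\cJ\simeq\cC_\cH\saf_\cH$.
\end{theorem}

\begin{proof}
Let $\ti$ be the source of $\cL$. Form $\cD$ by adjoining to $\cC$ a second copy $\ty$ of $\ti$, with
\[
\cD(\ty,\tj)=(\cL\cap\cC(\ti,\tj))^\oplus,\quad\cD(\tj,\ty)=(\cL^*\cap\cC(\tj,\ti))^\oplus,\quad\cD(\ty,\ty)=\cC_\cH(\ti,\ti).
\]
All indecomposable $1$-morphisms are $\leq_J\cJ$. Hence, by regularity, $\cL^\oplus$ is closed under composition on the left and $(\cL^*)^\oplus$ under composition on the right. It follows that $\cD$ is a bicategory with adjoints.

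The composites through $\ty$ lie in $\cJ^\oplus$ and include $\rF\rF^*$ for $\rF\in\cL$. The composites $\ty\to\tj\to\ty$ lie in $\cH^\oplus$ and include $\rF\rF^*$ for $\rF\in\cH$. As $\rF\mid\rF\rF^*\rF$, the two conditions in Corollary~\ref{cor:morita} say that $\cJ$, respectively $\cH$, is not annihilated.
\end{proof}

\section{Simple birepresentations of Soergel bimodules}\label{sec:soergel}

\subsection{Soergel bimodules and cells}

Let $\Bbbk=\bbC$ and let $(W,S)$ be a Coxeter system of finite rank. As in \cite[\S8.1]{MMV}, $R$ is the polynomial ring of a complexified real Soergel realization, with linear functions in degree $2$, and $\cS$ is the monoidal category of Soergel bimodules with degree-preserving morphisms. Shifts are given by $M(1)_i=M_{i+1}$. We use the following facts from \cite{So,EW1}; see also \cite{EMTW}.
\begin{enumerate}[(S1)]
\item The indecomposable objects are the $\rB_x(t)$, for $x\in W$ and $t\in\bbZ$, and $\rB_{x^{-1}}$ is left and right adjoint to $\rB_x$. The multiplicity of $\rB_z(t)$ in $\rB_x\rB_y$ is the coefficient of $\vpar^t$ in the Kazhdan--Lusztig structure constant $h_{x,y,z}$, which is invariant under $\vpar\mapsto\vpar^{-1}$.
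\item The space $\Hom(\rB_x,\rB_y(t))$ is zero for $t<0$ and has dimension $\delta_{x,y}$ for $t=0$.
\item The space $\Hom(R,\rB_z(t))$ is zero for $t<\Delta(z)$ and has dimension $n_z$ for $t=\Delta(z)$. Here $n_z\vpar^{\Delta(z)}$ is the lowest term of the coefficient of the identity in the Kazhdan--Lusztig basis element $b_z$.
\end{enumerate}

The cells of $\cS$ are the Kazhdan--Lusztig cells, together with all shifts. Let $\ta(z)$ be the largest degree of the $h_{x,y,z}$. Fix a two-sided cell $\cJ$ and a diagonal $H$-cell $\cH\subseteq\cJ$. Lusztig's properties P1--P15 hold by \cite[Chapter 15]{Lu}, \cite{EW1} and \cite{CH}, and we need these consequences.
\begin{enumerate}[(L1)]
\item The function $\ta$ takes a constant value $a$ on $\cJ$, we have $\ta(z)\leq a$ for $z\leq_J\cJ$, and $\cJ$ is regular (P4, P9, P10).
\item We have $\Delta(z)\geq a$ for $z\in\cH$. Equality holds for exactly one element, the \emph{Duflo involution} $d$, and $n_d=1$ (P1, P5, P6, P13).
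\item For $x,z\in\cH$, the coefficients of $\vpar^{\pm a}$ in $h_{d,x,z}$ and in $h_{x,d,z}$ all equal $\delta_{x,z}$ (P2, P5, P7, P13).
\end{enumerate}

Put $\rA=\rB_d(a)$ and fix a non-zero morphism $u\colon R\to\rA$, which is unique up to a scalar by (S3) and (L2). For $f\in R$ of degree $2a$, let $M_f\colon\rA\rA\to\rA\rA(2a)$ be multiplication by $f$ between the two factors.

\begin{lemma}\label{lem:lef}
Assume one of the following:
\begin{enumerate}[(i)]
\item $d$ is the longest element $w_I$ of a finite parabolic subgroup $W_I$;
\item the realization is Soergel's, as in \cite[\S2.1]{EW2}, and $d$ is arbitrary.
\end{enumerate}
Then, for some $f$, there are morphisms $\delta'\colon\rA(2a)\to\rA\rA$ and $m'\colon\rA\rA\to\rA$ in $\cS$ with $m'\circ M_f\circ\delta'=\id_{\rA(2a)}$.
\end{lemma}

\begin{proof}
In case (i), we have $a=\Delta(w_I)=\ell(w_I)$ and $\rA\cong R\otimes_{R^I}R(2a)$, see \cite[Chapter 24]{EMTW}. The Demazure operator $\partial\colon R\to R^I$ of $w_I$ is $R^I$-linear and surjective of degree $-2a$. Take $f$ with $\partial(f)=1$, and put
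\[
\delta'(g\otimes h)=g\otimes1\otimes h,\qquad m'(g\otimes g'\otimes h)=g\,\partial(g')\otimes h.
\]
In case (ii), take $f=\rho^a$ for a dominant regular $\rho$. The relative hard Lefschetz theorem \cite[Theorem 1.2]{EW2} says that $M_f$ induces an isomorphism from the part of $\rB_d\rB_d$ consisting of summands $\rB_z(a)$ to the part consisting of summands $\rB_z(-a)$. By (L3), $z=d$ occurs in both. Take for $\delta'$ and $m'$ the corresponding inclusion and projection, suitably scaled.
\end{proof}

For the rest of this section, we assume (i) or (ii).

\subsection{The asymptotic category}

Let $\cQ$ be the quotient of $\cS$ by the morphisms factoring through sums of objects $\rB_z(t)$ with $z\not\leq_J\cJ$. Then $\cS\saf_\cJ=\cQ\saf_\cJ$, and $\cS_{\leq\cJ}$ is a quotient of $\cQ$. The category $\cS_\cH\subseteq\cS_{\leq\cJ}$ contains all $\rB_x(t)$ with $x\in\cH$; it makes no difference below whether the shifts of $R$ are included.

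Unless stated otherwise, $\cC$ denotes either $\cQ$ or $\cS_{\leq\cJ}$. We call the objects of
\[
\cP_k=\{\rB_x(a+k):x\in\cH\}^\oplus\subseteq\cC
\]
\emph{pure of degree $k$}. An object \emph{has degrees $\geq k$} if it is a sum of pure objects of such degrees, and similarly for other inequalities. If $\rX$ and $\rY$ are sums of pure objects, then so is $\rX\rG\rY$ for every $\rG\in\cC$, because $\cJ$ is regular. From (S1), (S2), (L1) and (L3) we obtain:
\begin{enumerate}[(D1)]
\item Each $\cP_k$ is semisimple, and there are no non-zero morphisms from $\cP_j$ to $\cP_k$ if $k<j$.
\item For $\rX\in\cP_j$ and $\rY\in\cP_k$, the product $\rX\rY$ has degrees between $j+k$ and $j+k+2a$.
\item For $\rX\in\cP_k$, both $\rA\rX$ and $\rX\rA$ have degree $k$ part isomorphic to $\rX$ and degree $k+2a$ part isomorphic to $\rX(2a)$.
\end{enumerate}

The \emph{asymptotic category} $\cA_\cH$ is the category of objects of degrees $\geq0$ in $\cS_\cH$, modulo the morphisms factoring through objects of degrees $>0$ \cite[\S8.2]{MMV}. Its product is inherited from $\cS_\cH$, its unit is $\rA$, and its unitors are given by $u\rX$ and $\rX u$. By (D1), the natural functor $\cP_0\to\cA_\cH$ is an equivalence of categories. We write $\cA_\cH^\bbZ=\bigoplus_{k\in\bbZ}\cA_\cH(k)$, with product $\rX(j)\rY(k)=(\rX\rY)(j+k)$.

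\subsection{Duflo involutions}

\begin{lemma}\label{lem:unit}
For $\rX\in\cP_k$, the morphisms $u\rX\colon\rX\to\rA\rX$ and $\rX u\colon\rX\to\rX\rA$ are split monomorphisms whose complements have degrees $>k$.
\end{lemma}

\begin{proof}
We may take $\rX=\rB_x$ with $x\in\cH$. In $\cC$, the object $\rX^*\rX$ is a sum of objects $\rB_z(t)$ with $z\in\cH$ and $t\leq a$. By (S3) and (L2), the only one of these that can receive a non-zero morphism from $R$ is $\rA$. So $\eta_\rX\colon R\to\rX^*\rX$ factors through $u$. By the triangle identity, $\rX\eta_\rX$ is a split monomorphism, and hence so is $\rX u$. For $u\rX$, use the unit $R\to\rX\rX^*$ in the same way. The claim about complements follows from (D2) and (D3).
\end{proof}

Let $\rX_1,\dots,\rX_r$ be pure, with $r\geq1$, and let $\rZ$ be pure of degree equal to the sum of their degrees. By Lemma~\ref{lem:unit}, (D1) and (D2), inserting $u$ in any position gives a bijection
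\begin{equation}\label{eq:insert}
\Hom_\cC(\rX_1\cdots\rA\cdots\rX_r,\rZ)\xrightarrow{\ \sim\ }\Hom_\cC(\rX_1\cdots\rX_r,\rZ).
\end{equation}

\begin{lemma}\label{lem:alg}
The object $\rA$ has a unique algebra structure with unit $u$. Every pure object has a unique $\rA$-bimodule structure, and all morphisms in $\cP_k$ are bimodule morphisms.
\end{lemma}

\begin{proof}
For pure $\rX$, \eqref{eq:insert} gives unique morphisms $\lambda_\rX\colon\rA\rX\to\rX$ and $\rho_\rX\colon\rX\rA\to\rX$ with $\lambda_\rX\circ u\rX=\id=\rho_\rX\circ\rX u$. The endomorphism $\lambda_\rA\circ\rA u$ of $\rA$ is a scalar. This scalar is $1$, because
\[
\lambda_\rA\circ\rA u\circ u=\lambda_\rA\circ u\rA\circ u=u\neq0.
\]
Thus $\lambda_\rA=\rho_\rA=:m$. Each remaining assertion is an equality of two morphisms from $\rA\rA\rX$, $\rA\rX\rA$, $\rX\rA\rA$, $\rA\rX$ or $\rX\rA$ to a pure object of the same degree as $\rX$. The two sides agree once $u$ is inserted for every displayed $\rA$, so they agree by \eqref{eq:insert}.
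\end{proof}

\begin{lemma}\label{lem:top}
Let $\rX$ be an $\rA$-bimodule with $\rX=\rX'\oplus\rX''$ in $\cC$, where $\rX'\in\cP_k$ and $\rX''$ has degrees $<k$. Then $\rX'$ is a sub-bimodule.
\end{lemma}

\begin{proof}
By (D2) and (D1), there are no non-zero morphisms from $\rA\rX'$ or $\rX'\rA$ to $\rX''$.
\end{proof}

\begin{proposition}\label{prop:sep}
The algebra $\rA$ is separable, with a section of the form
\[
\sigma\colon\rA\xrightarrow{\ \delta\ }\rA\rA(-2a)\xrightarrow{\ M_f\ }\rA\rA.
\]
\end{proposition}

\begin{proof}
By (D3), the part of $\rA\rA$ of top degree is $\rA(2a)$. By Lemma~\ref{lem:top} and the uniqueness in Lemma~\ref{lem:alg}, its inclusion $\delta\colon\rA(2a)\to\rA\rA$ is a bimodule morphism. The morphism $M_f$ is one too, since it does not involve the outer actions. By (D1)--(D3), the spaces $\Hom_\cC(\rA(2a),\rA\rA)$ and $\Hom_\cC(\rA\rA,\rA)$ are spanned by $\delta$ and $m$. So Lemma~\ref{lem:lef} gives $m\circ M_f\circ\delta=\id$ after rescaling $f$.
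\end{proof}

\subsection{The monoidal category $\cB_\cH$}

Let $\cB(\cC)$ be the category of $\rA$-bimodules in $\cC$, with product $\circ_\rA$, and put $\cB_\cH=\cB(\cS_{\leq\cJ})$. By Lemma~\ref{lem:alg}, each $\cP_k$ is a full subcategory of $\cB(\cC)$.

\begin{proposition}\label{prop:B}
\leavevmode
\begin{enumerate}[(a)]
\item Every object of $\cB(\cC)$ is a direct sum of pure bimodules.
\item We have $\cP_j\circ_\rA\cP_k\subseteq\cP_{j+k}$, and $(\cP_0,\circ_\rA)$ is monoidally equivalent to $\cA_\cH$.
\item The radical of $\cB(\cC)$ is a monoidal ideal, and the quotient is monoidally equivalent to $\cA_\cH^\bbZ$.
\item The radical of $\cB_\cH$ is zero, so $\cB_\cH\simeq\cA_\cH^\bbZ$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A bimodule $\rX$ is a summand of $\rA\rX\rA$, so it is a sum of pure objects in $\cC$. Its part of top degree is a sub-bimodule by Lemma~\ref{lem:top}, and splits off as a bimodule by separability. Now use induction.

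(b) Let $\rX,\rY\in\cP_0$. Multiplication by $f$ in the middle commutes with $\rho_\rX\lambda_\rY$. Hence, for $\sigma$ as in Proposition~\ref{prop:sep}, the idempotent \eqref{eq:idem} factors through $\rX\rY(-2a)$. Its image $\rX\circ_\rA\rY$ is therefore a summand both of $\rX\rY$, which has degrees $\geq0$, and of $\rX\rY(-2a)$, which has degrees $\leq0$. So it lies in $\cP_0$, and the first claim follows by shifting.

By \eqref{eq:insert}, every morphism from $\rX\rY$ to an object of $\cP_0$ equalises the two action maps $\rX\rA\rY\to\rX\rY$. It thus factors through the split epimorphism $q\colon\rX\rY\to\rX\circ_\rA\rY$. Consequently, the kernel of $q$ has degrees $>0$, and $q$ becomes an isomorphism in $\cA_\cH$. The morphisms $q$ are natural, and they are compatible with associators by the construction of $\circ_\rA$. They are compatible with unitors because $\lambda_\rX\circ u\rX=\id=\rho_\rX\circ\rX u$. They therefore make the equivalence $\cP_0\to\cA_\cH$ monoidal.

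(c) By (a) and (D1), the radical is generated by the morphisms from $\cP_j$ to $\cP_k$ with $k>j$. Both claims now follow from (b).

(d) Consider the morphisms $g$ in $\cS_{\leq\cJ}$ for which $\rA\rG g\rG'\rA$ lies in the radical of $\cB_\cH$ for all objects $\rG$ and $\rG'$. They form a monoidal ideal which does not contain $\id_\rA$, so this ideal is zero by $\cJ$-simplicity. By (c), it contains every radical morphism $g$ of $\cB_\cH$, since $\rA\rG g\rG'\rA=(\rA\rG\rA)\circ_\rA g\circ_\rA(\rA\rG'\rA)$.
\end{proof}

By (a), $\cB_\cH$ is also the category of $\rA$-bimodules in $\cS_\cH$. All of these are biprojective by separability, and by (d) the category $\cB_\cH$ is its own $H$-simple quotient. It is therefore the category denoted by $\cB_\cH$ in \cite{MMV}.

\subsection{Bounded birepresentations}

Each of $\cS$, $\cC$, $\cS_\cH$ and $\cB(\cC)$ has indecomposable objects of the form $\rB_w(t)$, so the following definition applies to all of them.

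\begin{definition}\label{def:bounded}
An almost finitary birepresentation is \emph{bounded} if, for all objects $X$ and all indecomposable objects $Y$, the set
\[
T(X,Y)=\{t\in\bbZ: Y\mid\rB_w(t)X\text{ for some $\rB_w(t)$ in the acting category}\}
\]
is finite. A superscript $\bd$ denotes the full sub-$2$-category of bounded birepresentations.
\end{definition}

For finite $W$, a birepresentation of $\cS$ is bounded if and only if no indecomposable object is isomorphic to a proper shift of itself. For infinite $W$ the condition is stronger, see Example~\ref{ex:dihedral}.

\begin{lemma}\label{lem:transfer}
For $\rA$ in $\cQ$, $\cS_{\leq\cJ}$ or $\cS_\cH$, the biequivalence of Theorem~\ref{thm:sep} preserves and reflects boundedness.
\end{lemma}

\begin{proof}
Let $\bfM$ be a simple birepresentation of the two-object bicategory $\cD$ in the proof of that theorem, non-zero on both objects. Call these objects $\ti$ and $\tj$, in either order, and assume that $\bfM(\tj)$ is bounded. Let $X,Y\in\bfM(\ti)$, with $Y$ indecomposable. By transitivity, $X\mid\rG X'$ and $Y'\mid\rG'Y$ for some $X',Y'\in\bfM(\tj)$, with $Y'$ indecomposable.

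The composite $\rK$ of $\rG'$, $\rB_w(t)$ and $\rG$ in $\cD$ is a summand of the product of the underlying objects. By (L1), there is a constant $c$, depending only on $\rG$ and $\rG'$, such that all indecomposable summands of $\rK$ have the form $\rB_z(t+k)$ with $|k|\leq c$. By Proposition~\ref{prop:B}(a), this is also true if $\rK$ is decomposed as a bimodule. If $Y\mid\rB_w(t)X$, then $Y'\mid\rK X'$. So every element of $T(X,Y)$ is within distance $c$ of the finite set $T(X',Y')$.
\end{proof}

The trivial $\bbZ$-cover $\cA_\cH\saf^\bbZ$ has the objects of $\cA_\cH\saf$. Its $1$-morphisms are finite direct sums of formal shifts $\Phi(k)$ of $1$-morphisms, with no non-zero $2$-morphisms between different shifts. (Formal shifts of objects, as used in \cite{MMV}, only add equivalent objects.) For a birepresentation $\bfN$ of $\cA_\cH$, the category $\bfN^\bbZ=\bigoplus_k\bfN(k)$ is a birepresentation of $\cA_\cH^\bbZ$, and hence of $\cB(\cC)$ by Proposition~\ref{prop:B}(c).

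\begin{proposition}\label{prop:cover}
The assignment $\bfN\mapsto\bfN^\bbZ$ is a biequivalence
\[
\cA_\cH\saf^\bbZ\longrightarrow\cB(\cC)\saf^\bd.
\]
\end{proposition}

\begin{proof}
Clearly $\bfN^\bbZ$ is bounded. Its ideals are stable under shifts, so they correspond to those of $\bfN$. Thus $\bfN^\bbZ$ is simple if and only if $\bfN$ is.

Let $\bfM\in\cB(\cC)\saf^\bd$. Fix an indecomposable object $X$ and put $\bfM_k=(\cP_kX)^\oplus$. Then $\cP_j\bfM_k\subseteq\bfM_{j+k}$, and every indecomposable object lies in some $\bfM_k$ by transitivity. The set of $k$ with $X\in\bfM_k$ is finite and closed under addition, so it equals $\{0\}$. If $Y\in\bfM_j\cap\bfM_k$ is indecomposable, then $X\mid\rG Y$ for some $\rG$ in some $\cP_l$, whence $l+j=0=l+k$ and $j=k$.

It follows that all morphisms between different $\bfM_k$ are radical. This class of morphisms is stable under each $\cP_l$, so it generates an ideal inside the radical, which is zero by simplicity. Hence $\bfM=\bigoplus_k\bfM_k$, and the radical of $\cB(\cC)$ acts as zero. The invertible object $\rA(k)$ identifies $\bfM_0$ with $\bfM_k$, so $\bfM\simeq\bfM_0^\bbZ$.

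Finally, restriction to $\bfN(0)$ is an equivalence from morphisms $\bfN^\bbZ\to\bfN'^{\,\bbZ}$ to morphisms $\bfN\to\bfN'^{\,\bbZ}$ of $\cA_\cH$-birepresentations; its inverse sends $\Phi$ to $X(k)\mapsto\Phi(X)(k)$. Such a $\Phi$ is the direct sum of its components $\Phi_k\colon\bfN\to\bfN'(k)$. Almost all $\Phi_k$ vanish on a given non-zero object, and hence vanish altogether by transitivity. So morphisms $\bfN^\bbZ\to\bfN'^{\,\bbZ}$ are finite direct sums of shifted morphisms $\bfN\to\bfN'$, with no non-zero modifications between different shifts. Such a sum is exact if and only if its summands are.
\end{proof}

\subsection{The reduction theorem}

\begin{theorem}\label{thm:main}
Let $(W,S)$ be a Coxeter system of finite rank, $\cJ$ a two-sided cell, and $\cH\subseteq\cJ$ a diagonal $H$-cell with Duflo involution $d$. Assume that $d$ is the longest element of a finite parabolic subgroup, or that the realization is Soergel's.
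\begin{enumerate}[(a)]
\item There are biequivalences
\[
\cS_{\leq\cJ}\saf_\cJ\simeq\cS_\cH\saf_\cH\simeq\cB_\cH\saf
\]
and $\cS\saf_\cJ\simeq\cB(\cQ)\saf$.
\item There are biequivalences
\[
\cS\saf_\cJ^\bd\simeq\cS_\cH\saf_\cH^\bd\simeq\cB_\cH\saf^\bd\simeq\cA_\cH\saf^\bbZ.
\]
\item An object of $\cS\saf_\cJ$ lies in the essential image of
\[
\cA_\cH\saf^\bbZ\to\cB_\cH\saf\simeq\cS_{\leq\cJ}\saf_\cJ\to\cS\saf_\cJ,
\]
where the last arrow is inflation, if and only if it is bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:sep}, $\rA$ is a separable algebra in $\cQ$, in $\cS_{\leq\cJ}$ and in $\cS_\cH$. It acts non-trivially if and only if $\cJ$, respectively $\cH$, is not annihilated; for $\cS_\cH$ this uses (D3). Applying Theorem~\ref{thm:sep} to these three categories gives (a). Part (b) follows from (a), Lemma~\ref{lem:transfer} and Proposition~\ref{prop:cover}.

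For (c), the quotient $\cQ\to\cS_{\leq\cJ}$ extends to the two-object bicategories of Theorem~\ref{thm:sep}, and inflation commutes with restriction. So the displayed composite agrees with $\cA_\cH\saf^\bbZ\to\cB(\cQ)\saf\simeq\cS\saf_\cJ$. Its essential image consists of the bounded objects, by Proposition~\ref{prop:cover} and Lemma~\ref{lem:transfer}.
\end{proof}

\section{Unbounded birepresentations}\label{sec:ex}

We finish by showing that boundedness cannot be omitted from Theorem~\ref{thm:main}(b). Both examples satisfy the hypothesis $d=w_I$ of \cite{MMV}.

\begin{example}\label{ex:trivial}
Let $\cJ=\{e\}$, so that $I=\emptyset$. Then $\cA_\cH$ is the category of finite dimensional vector spaces, which has a single simple birepresentation up to equivalence. On the other hand, $\cB_\cH$ is the category of finite dimensional $\bbZ$-graded vector spaces. Its actions on $\bbZ/n\bbZ$-graded vector spaces, for $n\geq1$, are simple and pairwise inequivalent. So the last two terms of \eqref{eq:MMV} are not biequivalent.
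\end{example}

Example~\ref{ex:trivial} disappears if the shift is required to act freely on the isomorphism classes of indecomposable objects. The next example shows that this requirement does not suffice. A related simple, non-semisimple module category over finite dimensional $\mathfrak{sl}_2$-modules appears in \cite{MZ}.

\begin{example}\label{ex:dihedral}
Let $W=\langle s,t\rangle$ be the infinite dihedral group with Soergel's realization, $\cJ=W\setminus\{e\}$ and $d=s$. The category $\cS$ acts transitively on graded free left $R$-modules of finite rank. Every proper ideal lies in the radical, so there is a largest one. The quotient $\bfM$ is simple, and its indecomposable objects are the pairwise non-isomorphic $R(k)$. Thus the shift acts freely. We have $R(\ell(w))\mid\rB_w\otimes_RR$ for all $w\in W$. Hence $\bfM$ has apex $\cJ$ and is unbounded, so it does not come from $\cA_\cH$.

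In fact, $\bfM$ does not even factor through $\cS_{\leq\cJ}$. The coroots are linearly independent, so there is a linear function $\omega\in R^s$ such that $\{1,\omega\}$ is a basis of $R$ over $R^t$. Left and right multiplication by $\omega$ agree on $\rA=R\otimes_{R^s}R(2)$, and so define a morphism of $\rA$-bimodules $\rA\to\rA(2)$. This morphism is zero in $\cS_{\leq\cJ}$ by Proposition~\ref{prop:B}(d). On $\rA\otimes_RR\cong R\oplus R(2)$ it acts as multiplication by $\omega$. But $\omega\colon R\to R(2)$ is non-zero in $\bfM$: its image under $\rB_t$ sends the basis element $1\otimes1$ to the basis element $1\otimes\omega$, and is therefore not radical.

Finally, let $\bfN$ be the birepresentation of $\cB(\cQ)$ corresponding to $\bfM$. It is unbounded by Lemma~\ref{lem:transfer}. The shift acts freely on it, because $\mathrm{U}\colon\bfN\to\bfM$ commutes with shifts and annihilates no non-zero object. The inclusions of the $\cP_k$ give an essentially surjective monoidal functor $\cB_\cH\simeq\cA_\cH^\bbZ\to\cB(\cQ)$. Pulling $\bfN$ back along it changes neither the ideals nor the sets $T(X,Y)$. We obtain an unbounded simple birepresentation of $\cB_\cH$ on which the shift acts freely. Thus the natural functors from right to left in the first and the last step of \eqref{eq:MMV} both fail to be essentially surjective.
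\end{example}

\end{document}
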